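# Conditioned Determinantal Processes: Capacity, Rigidity, and a Measurement-Induced Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study determinantal processes on $\mathbb Z^D$, $D\ge3$, conditioned on a typical configuration outside a set. Suppose that the kernel is a projection whose off-diagonal entries are small and decay rapidly, and that the covariance is uniformly elliptic. We show that the conditional variance of the number of points in a cube of side $L$ has the order $L^{D-2}$ of the capacity. For sparse sets, the best predictor is hardly better than the best linear predictor. We deduce an entanglement phase transition for monitored free fermions in every space dimension $d\ge2$. Under frequent measurement and reset, the stationary state obeys an area law. Under infrequent measurement at nonresonant times, its second Rényi entropy has order $L^{d-1}\log L$.

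**Contents.** 1. Introduction. 2. Background. 3. The Capacity Law. 4. Removing Active Sites. 5. Clearing Frozen Sites. 6. Passing to All Scales. 7. Phase Transitions. 8. Open Questions.

## 1. Introduction

A determinantal probability measure describes the positions of noninteracting fermions, and conditioning it describes a measurement of those positions. Lyons and Steif (2003) investigated phase transitions produced by conditioning stationary determinantal processes. They found that the extreme conditionings, on all 1s or on all 0s, are governed by the linear prediction theory of Szegő and Kolmogorov. Their questions about tolerance and quasi-locality concern typical conditionings, which lead instead to inverses of random matrices with no spectral gap. We show that for weakly correlated processes in dimension at least three, linear prediction governs typical conditioning too, at every scale.

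There are several reasons to want such a result. First, a process is called **number rigid** if the configuration outside a finite set determines the number of points inside (Ghosh and Peres (2017)). Rigidity is usually proved with linear predictors, as in Ghosh (2015) and Bufetov, Dabrowski, and Qiu (2018). When these fail, one needs a lower bound on the error of all predictors. Second, quantum systems under repeated observation are expected to have entanglement phase transitions (Li, Chen, and Fisher (2018); Skinner, Ruhman, and Nahum (2019)). For charge-conserving free fermions, replica calculations predict an area law when $d=1$ (Poboiko, Pöpperl, Gornyi, and Mirlin (2023)). When $d\ge2$, they predict a transition to a phase with entanglement of order $L^{d-1}\log L$ (Poboiko, Gornyi, and Mirlin (2024); Chahine and Buchhold (2024); Fava, Piroli, Bernard, and Nahum (2024)). We know of no earlier proof of this law. Third, the predicted phase is the analogue of a disordered metal in dimension $d+1$, and our estimate is its Ohm's law.

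Let $D\ge3$, and let $\mathbb V$ be $\mathbb Z^D$ or the half-space $\mathbb Z^{D-1}\times\{0,-1,\dots\}$. An orthogonal projection $P$ on $\ell^2(\mathbb V)$ defines a random $\eta\in\{0,1\}^{\mathbb V}$ by
$$\mathbf P[\eta\equiv1\text{ on }F]=\det P_{FF}$$
for finite $F$. For finitely supported real $v$, put
$$N(v):=\sum_xv_x\eta_x,\qquad \mathcal C_P(v):=\operatorname{Var}N(v),\qquad \mathcal E(v):=\sum_{x\sim y}(v_x-v_y)^2,$$
and write $N_X:=N(\mathbf 1_X)$. The error of the best linear predictor of $N_X$ from the other sites is the **capacity**
$$\operatorname{cap}X:=\inf\{\mathcal C_P(v):v\equiv1\text{ on }X\}.$$
Our hypotheses are that for all $x,y$ and $v$,
$$|P_{xy}-\tfrac12\mathbf 1_{x=y}|\le\epsilon\exp(-\epsilon^A|x-y|),\tag{1.1}$$
$$\mathcal C_P(v)\ge a\,\mathcal E(v).\tag{1.2}$$
Here $a,A>0$ are arbitrary and $\epsilon$ is small but fixed. Distances are in the sup norm.

**Example 1.1.** Let $H$ be the adjacency operator of $\mathbb Z^D$. Fill the even sites and let the particles hop for time $\tau$, so that $P=e^{-i\tau H}\mathbf 1_{\rm even}e^{i\tau H}$. This process is stationary under the even sublattice.

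**Example 1.2.** Consider two copies, called layers, of $\mathbb Z^d$, with one fermionic mode per site and one-particle Hamiltonian $H\otimes I+I\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. At each time $n\tau$, measure all occupation numbers in one layer, alternating between the layers, and reset them to independent fair bits. Record the outcomes and the bits. This is a discrete-time version of monitored particle loss and gain (Starchl, Fischer, and Sieberer (2025)). Given the record at all negative times, the state at time 0 is a random Slater state. Its occupation numbers form a determinantal process with a random kernel $K^\omega$.

Our main results are as follows.

- Under (1.1) and (1.2), $\mathbf E\operatorname{Var}(N_X\mid\eta_{X^c})$ is nearly $\operatorname{cap}X$ for sparse sets $X$. For cubes of side $L$, it has order $L^{D-2}$ (Theorem 3.1).
- Example 1.1 is number rigid for small $\tau$ and obeys this capacity law for large $\tau$ (Theorem 7.2).
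- For every $d\ge2$, Example 1.2 obeys an area law for small $\tau$. For large $\tau$ with $|\sin2\tau|\ge1/2$, the expected second Rényi entropy of a cube has order $L^{d-1}\log L$ (Theorem 7.3).

The numbers $|P_{xy}|^2$ form an electrical network. Revealing a site acts on it, on average, by the star–mesh transformation, which preserves capacities. We reveal sites in an order that keeps the fluctuations about this average summable. Regions where the estimates fail are frozen and dealt with at a later scale.

The closest earlier work is the proof by OpenAI (2026) of absolutely continuous spectrum for the Anderson model in dimension at least three; see also the subsequent paper on diffusion, arXiv:2612.44282. That proof uses a Laplacian of squared matrix entries, fourth moments of rows, local trials, and the later clearing of failed regions. Our proof has the same architecture, but uses none of its results. In our setting the revealed variables are dependent bits whose effect never becomes small, so we must eliminate sites and select the survivors. We clear failed regions by a version of the pinning argument of Montanari (2008) and Raghavendra and Tan (2012). Treating elimination as a matrix martingale is an idea of Kyng and Sachdeva (2016), and the isolation of bad regions goes back to Fröhlich and Spencer (1983).

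Section 2 collects the tools. Section 3 states the capacity law and sets up its proof, which occupies Sections 4–6. The examples are treated in Section 7, and Section 8 lists what remains open.

## 2. Background

Constants $c,C>0$ depend only on $D,a,A$ unless we say otherwise. A **box** is the intersection of $\mathbb V$ with a ball of radius at least 1 centered in the convex hull of $\mathbb V$. A subscript $Q$ on a form means that only edges inside $Q$ are counted. A superscript $U$ means that the form is evaluated on a function on $U$ by minimizing over its extensions. With $2^*:=2D/(D-2)$, the Sobolev inequality gives, for every box,
$$\min_t\|v-t\|_{\ell^{2^*}(Q\cap U)}^2\le C\,\mathcal E_Q^U(v).\tag{2.1}$$

For a matrix $X$, let $\|X\|_r:=\sup_f\|e^fXe^{-f}\|$, the supremum being over bounded real $f$ with Lipschitz constant $1/r$. This norm is submultiplicative, and $|X_{xy}|\le\|X\|_re^{-|x-y|/r}$. By the three-lines theorem,
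$$\|X\|_{r/t}\le\|X\|_r^{\,t}\qquad\text{if }\|X\|\le1,\ 0<t\le1.\tag{2.2}$$

Let $K$ be a projection on $\ell^2(U)$, with determinantal measure $\mathbf P^K$. Put $\gamma_{xy}:=|K_{xy}|^2$ for $x\ne y$, put $\gamma_{xx}:=0$, and write $\gamma(x,Y):=\sum_{y\in Y}\gamma_{xy}$. Then
$$\nu_x:=K_{xx}(1-K_{xx})=\gamma(x,U),\qquad \mathcal C_K(v)=\tfrac12\sum_{x,y}\gamma_{xy}(v_x-v_y)^2.$$

We use the standard conditioning formula (Lyons (2003); Bufetov (2012)). Reweight $\mathbf P^K$ by $\prod_{z\in Z}w_z^{\eta_z}$, where $Z$ is finite and $w_z\in[0,\infty]\setminus\{1\}$. The weights $0$ and $\infty$ mean that $z$ is **revealed** to be empty or occupied; revealed sites are deleted from $U$. The result is determinantal, with projection kernel
$$K'=T(K-K_{\cdot Z}GK_{Z\cdot})T,\qquad G:=(K_{ZZ}-\Pi)^{-1},\qquad\Pi:=\operatorname{diag}\frac1{1-w_z}.\tag{2.3}$$
Here $T$ is diagonal, equal to $\sqrt{w_z}$ at unrevealed sites of $Z$ and to 1 off $Z$. If all of $Z$ is revealed, then $\Pi=\operatorname{diag}(1-\eta_z)$ and the outcome has probability $|\det(K_{ZZ}-\Pi)|$. For a single revealed site,
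$$K'_{xy}=K_{xy}-\xi K_{xz}K_{zy},\qquad \xi:=\frac1{K_{zz}-1+\eta_z},\qquad\mathbf E\xi=0,\quad\mathbf E\xi^2=\frac1{\nu_z}.\tag{2.4}$$

**Lemma 2.1.** *Reveal a site $z$ with $\nu_z\ge1/5$. Then*
$$\mathcal C_{K'}(v)=\min_{v_z}\mathcal C_K(v)+\mathcal N(v),$$
*where the quadratic form $\mathcal N$ has mean zero and*
$$|\mathcal N(v)|\le C\,\mathcal T_z(v),\qquad\mathcal T_z(v):=\min_t\sum_x\gamma_{zx}(v_x-t)^2.$$

*Proof.* By (2.4), $\mathbf E\gamma'_{xy}=\gamma_{xy}+\gamma_{xz}\gamma_{zy}/\nu_z$ for $x\ne y$. This is the star–mesh transformation, so $\mathbf E\mathcal N=0$. Let $k_x:=K_{xz}$ for $x\ne z$, and subtract the minimizing $t$ from $v$. Expanding gives
$$\mathcal N(v)=-2\xi\big(\operatorname{Re}\langle v^2k,Kk\rangle-\langle vk,Kvk\rangle\big)+(\xi^2\nu_z-1)\mathcal T_z(v).$$
Off $z$ we have $Kk=(1-K_{zz})k$. Since $\|vk\|^2=\mathcal T_z(v)$ and $|\xi|\le5$, the bound follows. ∎

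**Lemma 2.2.** *On a finite set, the total variation distance between two determinantal measures with positive contraction kernels $K,K'$ is at most $4\sum_{x,y}|K_{xy}-K'_{xy}|$.*

*Proof.* Differentiate $\det(K-\Pi)$ along the segment from $K$ to $K'$. The $(x,y)$ cofactor is bounded by the probability of the outcome off $\{x,y\}$, because entries of conditional kernels are bounded by 1. Now sum over outcomes. ∎

Suppose that the sites of $Z$ are revealed in uniformly random order, and let $Z_t$ be the set remaining after $t$ steps. Let $X_t$ be a scalar or Hermitian matrix determined by the history through the next step. We say that these increments have **size** $b$ if the following holds given any past: there are $Y_z\ge0$ with $\|\sum_{z\in Z_t}Y_z\|\le b^2$ such that $X_t^*X_t\le Y_z$ whenever $z$ is the next site.

**Lemma 2.3.** *Let $\Lambda$ be large, and let $|Z|$ and the dimension be at most $e^{\Lambda-1}$. If the increments have size $b$, then with probability at least $1-e^{-10\Lambda}$, all partial sums of $X_t-\mathbf E[X_t\mid\text{past}]$ have norm at most $\Lambda^2b$.*

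*Proof.* The jumps are at most $2b$, and the predictable quadratic variation is at most $b^2\sum_t1/|Z_t|\le\Lambda b^2$. The matrix Freedman inequality (Tropp (2011)) bounds the probability of a deviation $x$ by $2n\exp\big(-x^2/(2\sigma^2+2Jx/3)\big)$, for dimension $n$, jumps $J$ and variation $\sigma^2$. ∎

Under (1.1), the matrix $p$ defined by $\mathcal C_P(v)=\frac14\langle v,(I-p)v\rangle$ is symmetric and stochastic, with entries at most $4\epsilon^2$. Put $g:=\sum_{k\ge1}p^k$. The Green function of $\mathcal C_P$ is $4(I+g)$, so for finitely supported $v$ and $\rho$,
$$\mathcal C_P(v)\ge2\langle v,\rho\rangle-4\langle\rho,(I+g)\rho\rangle.\tag{2.5}$$

**Lemma 2.4.** *Assume (1.1) and (1.2). Then $\sum_yg_{xy}^4\le C\epsilon^{2/3}$. There is $r_0\le\epsilon^{-C}$ such that $\|P\|_{r_0}\le2$ and, for all $u\ge1$,*
$$\sum_{|y-x|>r_0u^3}g_{xy}^4\le Cu^{-1/2}.$$

*Proof.* By (1.2) and the Sobolev inequality, the entries of $e^{-t(I-p)}$ are at most $Ct^{-D/2}$ (Varopoulos (1985)). We have $g=\int_0^\infty(e^{-t(I-p)}-e^{-t}I)\,dt$. Each row of the integrand has sum at most 1, hence $\ell^4$ norm at most $\min(4\epsilon^2,Ct^{-3/2})^{3/4}$. Integration gives the first bound.

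Choose $r_0$ larger than the mean jump length of $p$ at every site. Times $t>u$ contribute at most $Cu^{-1/8}$ to the $\ell^4$ norm of the tail. Times $t\le u$ contribute at most $1/u$, by Markov's inequality. The bound on $\|P\|_{r_0}$ follows from the Schur test and (2.2). ∎

## 3. The Capacity Law

Call a finite set $X$ **sparse** if it is a singleton, or if $\operatorname{diam}X\le\ell^D$, where $\ell$ is the least distance between its points.

**Theorem 3.1.** *Given $D\ge3$ and $a,A,\kappa>0$, there is $\epsilon_0>0$ such that (1.1) and (1.2) with $\epsilon\le\epsilon_0$ imply the following.*

(i) *For every sparse $X$,*
$$(1-\kappa)\operatorname{cap}X\le\mathbf E\operatorname{Var}(N_X\mid\eta_{X^c})\le\operatorname{cap}X.$$

(ii) *If $Y$ lies in a cube of side $L$ and contains an axis-parallel $(D-1)$-dimensional cube of side $L$, then*
$$cL^{D-2}\le\mathbf E\operatorname{Var}(N_Y\mid\eta_{Y^c})\le C_\epsilon L^{D-2}.$$

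The proof ends in Section 6. We first take $\kappa$ small and then $\epsilon$ sufficiently small.

We shall explore $\eta$ inside a large box $\Omega\supset X$. A **state** consists of the set $U$ of unrevealed sites, the conditional kernel $K$, a list of **failed** boxes, and a division of $U$ into **active**, **protected** and **frozen** sites. The last two kinds are **inactive**, and $\mathcal A$ denotes the active set. Initially $X$ is protected, $\mathbb V\setminus\Omega$ is frozen, and all other sites are active. When a box fails, all its unrevealed sites become frozen. A function on $U$ is **admissible** if it vanishes outside $\Omega$ and is constant on each failed box.

Fix a small $\vartheta$ and put
$$\lambda:=\log(1/\vartheta),\qquad R:=e^{\lambda^8},\qquad\Lambda:=\lambda^{100}.$$
While $\vartheta$ is in use, all lengths and box diameters will be at most $R$, and we shall have a parameter $\theta\in[1/R,\,2\vartheta^{100}]$. A quantity is **negligible** if it is at most $e^{-c\Lambda^2}$. Multiplying it by a fixed power of $R$ leaves it negligible.

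A state is **good**, with parameters $\theta$, $r\ge r_0$ and $\sigma\ge1-\kappa$, if:

- **(G1)** $\|K\|_r\le2$;
- **(G2)** $\mathcal C_K(v)\ge\sigma\,\mathcal C_P^U(v)$ for all admissible $v$;
- **(G3)** $\sum_{y\in\mathcal A}\gamma_{xy}^2\le\theta$ and $\sum_{y\in\mathcal A\setminus\{x\}}g_{xy}^4\le\kappa^4\theta^3$ for all $x\in\mathcal A$;
- **(G4)** $\gamma_{xy}\le\vartheta$ whenever $x$ is active and $y$ is inactive.

Nothing is assumed about entries between two inactive sites, apart from (G1) and (G2).

**Lemma 3.2.** *Assume (G2) with $\sigma\ge1-2\kappa$, and the second part of (G3). Then $\nu_x\ge0.24$ for active $x$. Also, every $w\ge0$ supported on $\mathcal A$ with $\|w\|_1\le2$ satisfies*
$$\langle w,\gamma w\rangle\le C\kappa\,(\|w\|_2^2+\theta).$$

*Proof.* The function $w$ is admissible. By (G2) and (2.5) with $\rho=w/4$,
$$\tfrac14\|w\|_2^2-\langle w,\gamma w\rangle\ \ge\ \mathcal C_K(w)\ \ge\ \tfrac\sigma4\big(\|w\|_2^2-\langle w,gw\rangle\big).$$
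Lemma 2.4 gives $g_{xx}\le\kappa$, and the choice $w=\mathbf 1_{\{x\}}$ gives the first claim. By Hölder's inequality, the off-diagonal part of $\langle w,gw\rangle$ is at most
$$2\kappa\theta^{3/4}\|w\|_{4/3}\le C\kappa\theta^{3/4}\|w\|_2^{1/2}\le C\kappa(\theta+\|w\|_2^2).\qquad∎$$

An **operation** in a box $Q$ examines sites of $Q$ one at a time and then declares success or failure. Its decisions depend only on the initial state, its own observations, and independent randomness. Its effect is a reweighting (2.3) on some set $Z$. It is **$M$-safe**, where $M\ge e$, if every run satisfies
$$\|G\|\le M,\qquad\|T\|\le M,\qquad\operatorname{dist}(Z,\mathbb V\setminus Q)\ge\Lambda^3r\log M.$$

Write $B_Q:=\mathcal C_{K,Q}+\mathcal E_Q^U$. We require that after a success, every $v$ have an extension $\tilde v$ to the newly revealed sites with
$$\mathcal C_{K',Q}(v)\ge\mathcal C_{K,Q}(\tilde v)-\vartheta^{1/7}B_Q(\tilde v).\tag{3.1}$$
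After a failure, an admissible $v$ is constant on $Q$ and we extend it by that constant. Then (3.1) is trivial. In both cases, the extension of an admissible function must be admissible for the earlier state. This is automatic when only active sites are examined. The other case is checked in Section 5.

A **round** consists of operations in disjoint boxes $Q_i$. They are carried out one after another, but all base their decisions on the state at the start of the round.

**Lemma 3.3.** *Consider a round of $M$-safe operations, starting from a good state, in boxes of diameter at most $\rho$, where $2r\le\rho\le R$. Let $K^i$ be the kernel given by the $i$th operation alone, and $K'$ the kernel given by all of them.*

(a) *Up to negligible multiples of $e^{-|x-y|/\rho}$, the entry $K'_{xy}$ equals $K^i_{xy}$ if $x,y\in Q_i$, and equals $K_{xy}$ if no $Q_i$ contains both sites.*

(b) *$\|K'\|_{r'}\le2$ for $r':=C\min(\rho,Mr)\log M$.*

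(c) *If each operation fails with probability at most $e^{-2\Lambda}$ under $\mathbf P^K$, then each fails with probability at most $e^{-\Lambda}$ given its predecessors.*

(d) *After the round, (G2) holds with $\sigma-C\vartheta^{1/7}$ in place of $\sigma$.*

*Proof.* Set to zero all entries of $K$ joining some $Z_i$ to $\mathbb V\setminus Q_i$. By the Schur test, this changes $K$ by at most $R^CM^{-\Lambda^3/4}$ in the norm $\|\cdot\|_\rho$. For the modified matrix, (2.3) splits over the boxes, and $\|\bigoplus_iG_i\|_\rho\le CM$. The resolvent identity now gives (a), together with $\|G\|_\rho\le CM$.

We next use the argument of Combes and Thomas (1973). If $f$ has Lipschitz constant $1/r$, then Cauchy's estimate gives $\|e^{tf}Ke^{-tf}-K\|\le C|t|$ for $|t|\le1/2$. Hence $\|G\|_{CMr}\le CM$. Thus $\|K'\|\le1$, and $K'$ has weighted norm at most $CM^3$ at both lengths $\rho$ and $CMr$. Part (b) follows from (2.2).

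By (a), the earlier operations change the kernel on $Q_i$ negligibly. Lemma 2.2 then gives (c).

For (d), extend an admissible $v$ in each box as in (3.1). Joining sites by lattice paths shows that
$$\sum_{x,y\in U}e^{-|x-y|/\rho}(\tilde v_x-\tilde v_y)^2\le R^C\mathcal E^U(\tilde v).$$
So the errors in (a), and the edges from $Z_i$ that leave $Q_i$, contribute a negligible multiple of $\mathcal E^U(\tilde v)$. Summing (3.1) over the disjoint boxes gives
$$\mathcal C_{K'}(v)\ge(1-\vartheta^{1/7})\,\mathcal C_K(\tilde v)-2\vartheta^{1/7}\mathcal E^U(\tilde v).$$
Finally, $a\,\mathcal E^U\le\mathcal C_P^U$ and $\mathcal C_P^U(\tilde v)\ge\mathcal C_P^{U'}(v)$, where $U'$ is the new unrevealed set. ∎

## 4. Removing Active Sites

A set of active sites can be revealed at little cost, provided that each of its sites has some conductance to the complement.

**Proposition 4.1.** *Let the state be good, and let $Z\subset\mathcal A\cap Q$ be at distance at least $\Lambda^4r$ from $\mathbb V\setminus Q$. Suppose that*
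$$\gamma(z,U\setminus Z)\ge s\ge\theta^{1/100}\qquad(z\in Z).$$
*Then there is a $\theta^{-1}$-safe operation that fails with probability at most $e^{-2\Lambda}$ and, on success, reveals exactly $Z$. On success, every remaining active $x\in Q$ satisfies*
$$|K'_{xy}-K_{xy}|\le\theta^{1/5}\quad(y\in Q\cap U'),\tag{4.1}$$
$$\sum_{y\in(\mathcal A\cap Q)\setminus(Z\cup\{x\})}|K'_{xy}-K_{xy}|^4\le\theta\big((\kappa s)^{-C\kappa}-1\big).\tag{4.2}$$

*Proof.* Reveal $Z$ in uniformly random order. Let $K^t$ be the kernel after $t$ steps; in this proof $\gamma$ and $\nu$ refer to $K^t$. Put $E:=K^t-K$ and $\delta_t:=1/|Z_t|$. Let $W_x$ be the sum of $|E_{xy}|^4$ over the remaining active $y\in Q\setminus\{x\}$.

Let $G$ be the inverse in (2.3) for the revealed set $Z'=Z\setminus Z_t$, padded with zeros. For $x\in Z_t$, define the row vector $\phi_x:=e_x^*-K_{xZ'}G$. Finally, let $\mathcal M$ be the sum of the centered increments of $\mathcal C_{K^t,Q}$, each centered given the past and the choice of the next site. We regard $\mathcal M$ as a form on functions on $Q\cap U$ modulo constants, where $B_Q$ is positive definite.

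We stop and declare failure as soon as one of the following is violated for a remaining active $x\in Q$.

1. $|E_{xy}|\le\theta^{0.44}$ for active $y\in Q$, and $|E_{xy}|\le\theta^{0.2}$ for inactive $y\in Q$.
2. $|\mathcal M|\le\frac12\vartheta^{1/7}B_Q$.
3. $\|G\|\le\theta^{-0.05}$, and $\|\phi_x\|^2\le1/s$ if $x\in Z_t$.
4. $W_x\le\theta^{0.91}$.

We also declare failure if (4.2) is false at the end. Revealing $z$ adds $\xi\phi_z^*\phi_z$ to $G$, so the operation is $\theta^{-1}$-safe.

Before stopping, entries joining $Z_t$ to $\mathbb V\setminus Q$ are negligible, and for active $x\in Q$,
$$\nu_x\ge\tfrac15,\qquad\sum_{y\in\mathcal A}\gamma_{xy}^2\le\theta^{0.9},\qquad\max_{y\in\mathcal A}\gamma_{xy}\le\theta^{0.45},\qquad\max_y\gamma_{xy}\le2\vartheta.$$
Below we apply Lemma 2.3 to at most $e^{3\Lambda}$ stopped martingales, and we work on the event that all of its bounds hold. We show that conditions 1–4 then hold even at the stopping time, so that the operation succeeds.

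*Step 1: the entries.* The increments $-\xi K^t_{xz}K^t_{zy}$ of $E_{xy}$ have mean zero. The sum $\sum_{z\in Z_t}\gamma_{xz}\gamma_{zy}$ is at most $\theta^{0.9}$ for active $y$, and at most $\theta^{0.45}$ for any $y$. Lemma 2.3 gives condition 1.

*Step 2: the energy.* Apply Lemma 2.1 to $v$ continued outside $Q$ by one of its values. Edges leaving $Q$ change negligibly, and the squared oscillation of $v$ is at most $CR\,\mathcal E_Q^U(v)$. So, up to negligible multiples of $B_Q$, that lemma holds for the forms restricted to $Q$. Iterating it gives, with the same kind of error,
$$\mathcal C_{K^t,Q}(v)=\min_{\tilde v}\,(\mathcal C_{K,Q}+\mathcal M)(\tilde v).\tag{4.3}$$
In particular, before stopping,
$$\sum_{z\in Z_t}\mathcal T_z\le2\,\mathcal C_{K^t,Q}\le4B_Q.$$
Hölder's inequality and (2.1) give
$$\mathcal T_z\le C\|\gamma_{z\cdot}\|_{D/2}\,B_Q\le C\vartheta^{1/3}B_Q.$$
For Hermitian matrices, $-Y\le X\le Y$ implies $X^2\le\|Y\|Y$. Hence the increments of $B_Q^{-1/2}\mathcal MB_Q^{-1/2}$ have size $C\vartheta^{1/6}$, and condition 2 follows.

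Condition 2 and (4.3) give (3.1) at all times. By Lemma 3.3(d), Lemma 3.2 therefore applies to every $K^t$.

*Step 3: the conductance to $Z_t$.* For active $x\in Q$, put
$$b_x:=\gamma(x,U\setminus Z),\qquad\mu_x:=\gamma(x,Z_t)=\nu_x-b_x.$$
Revealing $z$ changes $b_x$ by
$$-2\xi\operatorname{Re}\Big[K^t_{xz}\sum_{y\notin Z\cup\{x\}}K^t_{zy}\overline{K^t_{xy}}\Big]+\xi^2\gamma_{xz}\,\gamma\big(z,U\setminus(Z\cup\{x\})\big).$$
Since $\|K^t\|\le1$, these increments have size $C\theta^{0.225}$. Consequently,
$$b_x(t)=b_x(0)+\sum_{j<t}\delta_j\sum_{z\in Z_j}\frac{\gamma_{xz}b_z}{\nu_z}+O(\theta^{0.2}),\tag{4.4}$$
where each summand is evaluated at time $j$.

Define $u_0:=s$ and $u_{t+1}:=u_t+\frac12u_t(1-u_t)\delta_t$. We claim that
$$\mu_x(t)\le\mu_x(0)\,\frac{1-u_t}{1-s}+\theta^{1/6},\qquad b_z(t)\ge\tfrac12u_t\,\nu_z(t)\quad(z\in Z_t).$$
Assume the second inequality at all earlier times. Then (4.4) and condition 1 show that $\mu_x$ is, up to $O(\theta^{0.2})$, a sequence whose $j$th step lowers it by at least $\frac12u_j\delta_j\mu_x(j)$. The first inequality follows, because
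$$\prod_{j<t}\big(1-\tfrac12u_j\delta_j\big)=\frac{1-u_t}{1-s}\qquad\text{and}\qquad\sum_j\delta_j\le\Lambda.$$
The first inequality implies the second, because $\mu_z(0)\le(1-s)\nu_z(0)$ and $u_t\ge s\gg\theta^{1/6}$. This proves the claim.

Each step multiplies $(1-u_t)/u_t$ by at most $1-\delta_t/4$. So $\mu(t):=\max_x\mu_x(t)$ is at most $s^{-1}\exp(-\frac14\sum_{j<t}\delta_j)+\theta^{1/6}$. Therefore
$$\sum_t\delta_t\min\big(\kappa,\sqrt{\mu(t)}\big)\le C\kappa\log\frac1{\kappa s}.\tag{4.5}$$

*Step 4: the inverse.* Let $\Phi$ be the matrix with rows $\phi_x$, $x\in Z_t$. Since $K$ is a projection and $K_{Z'Z'}=G^{-1}+\Pi$,
$$GK_{Z'Z_t}K_{Z_tZ'}G\le G(K_{Z'Z'}-K_{Z'Z'}^2)G=(I-\Pi)G(I-\Pi)-\Pi G\Pi-I.$$
Thus $\|\Phi\|^2\le1+\|G\|\le2\theta^{-0.05}$.

Revealing $z$ replaces $\phi_x$ by $\phi_x-\xi K^t_{xz}\phi_z$. The increments of $\|\phi_x\|^2$ therefore have size $C\theta^{0.225}\|\Phi\|^2$ and mean $\delta_t\sum_{z\in Z_t}\gamma_{xz}\|\phi_z\|^2/\nu_z$. Compare this with (4.4). For $x\in Z_t$, the quantities $\|\phi_x\|^2-2b_x/s$ start at or below $-1$. Their drifts are nonpositive as long as they are all nonpositive, and their accumulated errors are less than 1. So they stay nonpositive, and $\|\phi_x\|^2\le1/s$.

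The increments $\xi\phi_z^*\phi_z$ of $G$ have mean zero, and $\sum_z(\phi_z^*\phi_z)^2\le s^{-1}\Phi^*\Phi$. They thus have size $C\theta^{-0.03}$, which gives condition 3.

*Step 5: fourth powers.* We use
$$|E-k|^4\le|E|^4-4|E|^2\operatorname{Re}(\bar Ek)+C|E|^2|k|^2+C|k|^4$$
with $k=\xi K^t_{xz}K^t_{zy}$, and sum over $y$. The linear term has mean zero. Its size is at most
$$C\Big(\theta^{0.45}\sum_y|E_{xy}|^6\Big)^{1/2}\le C\theta^{1.12}.$$
The other two terms add at most $C\gamma_{xz}\sum_y\gamma_{zy}|E_{xy}|^2+C\gamma_{xz}^2\theta^{0.9}$. This has size $C\theta^{1.33}$ and mean at most $C\delta_t(\langle w',\gamma w\rangle+\theta^{1.8})$, where
$$w'_z:=\gamma_{xz}\mathbf 1_{Z_t}(z),\qquad w_y:=|E_{xy}|^2,$$
and $w$ is restricted to the sites counted in $W_x$.

Both vectors have $\ell^1$ norm at most 1 and squared $\ell^2$ norm at most $8(\theta+W_x)$. Lemma 3.2, applied to $w+w'$, bounds $\langle w',\gamma w\rangle$ by $C\kappa(\theta+W_x)$. The Schur test bounds it by $C\sqrt{\mu(t)}\,(\theta+W_x)$. Hence
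$$W_x(t)\le C\sum_{j<t}\delta_j\min\big(\kappa,\sqrt{\mu(j)}\big)\big(\theta+W_x(j)\big)+\theta^{1.1}.$$
Gronwall's inequality and (4.5) give the bound in (4.2) at all times. For small $\kappa$, this implies condition 4. ∎

## 5. Clearing Frozen Sites

The kernel on frozen sites is arbitrary, so Proposition 4.1 does not apply to them. However, a small isolated set of them has little entropy, and so can disturb only a few of its neighbors. In this section, $m:=e^{\lambda^3}$.

**Proposition 5.1.** *Let the state be good with $\theta\le m^{-9000}$, and suppose that all failed boxes have diameter at most $r$. Suppose that the inactive sites of $Q$ form a set $S\subset\Omega$ with*
$$|S|\le m,\qquad\operatorname{dist}(S,\mathbb V\setminus Q)\ge rm^{500}.$$
*Then there is an $\exp(m^{243})$-safe operation that fails with probability at most $e^{-2\Lambda}$. On success it reveals all of $S$, and $|K'_{xy}-K_{xy}|\le m^{-60}$ for all remaining $x,y\in Q$.*

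*Proof.* Put $n:=m^{242}$, and let $K'$ denote the current kernel. First reveal $S$. Then, as long as there are remaining $x,y\in Q$, possibly equal, with $|K'_{xy}-K_{xy}|>m^{-60}$, reveal the first such pair. Declare failure if $n$ pairs have been revealed.

We make one modification. Suppose that a site about to be revealed has a value whose probability is less than $e^{-\Lambda^2}$. Toss a coin with heads probability $e^{-\Lambda^2}$, and observe only whether the coin shows heads or the site has that unlikely value. If neither occurs, the site has been revealed. Otherwise we declare failure. The site then stays in $U$, with weight $w_z=e^{\pm\Lambda^2}$. The total probability of such a failure is negligible.

*Safety.* At most $3n$ sites are examined. Every pivot in the elimination of $K_{ZZ}-\Pi$ has modulus at least $e^{-\Lambda^2}$, and $\|K_{ZZ}-\Pi\|\le3$. Hence $\|G\|\le\exp(m^{243})$. By (2.3) and (G1), each new pair lies within distance $rm^{244}$ of a site examined earlier. All examined sites therefore lie within $rm^{487}$ of $S$, and the operation is safe.

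*Termination.* We may ignore the modification. Let $\hat K$ be obtained from $K$ by conditioning only on the revealed active sites. Among active sites, the off-diagonal entries of $K$ are at most $\theta^{1/4}$, and the diagonal entries lie in $[0.4,0.6]$. So (2.3) gives
$$|\hat K_{xy}-K_{xy}|\le Cn\theta^{1/2}\le m^{-4000}$$
for all remaining $x,y\in Q$.

Consider a pair $x,y$ that is about to be revealed. Its laws under $K'$ and under $\hat K$ are at total variation distance at least $m^{-120}/20$. Indeed, either $K'$ and $K$ differ by at least $m^{-120}/10$ in one of the two diagonal entries, or the two probabilities that both sites are occupied differ by at least $m^{-120}/2$. The Hellinger affinity of these laws is thus at most $\exp(-m^{-240}/800)$.

Fix an outcome $\zeta$ on $S$, and let $h$ range over the histories consisting of $n$ pairs. Since $\mathbf P^K(\zeta,h)$ is at most both $\mathbf P^K(h\mid\zeta)$ and $\mathbf P^K(h)$,
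$$\sum_h\mathbf P^K(\zeta,h)\le\sum_h\sqrt{\mathbf P^K(h\mid\zeta)\,\mathbf P^K(h)}\le e^{-m^2/800}.$$
There are at most $2^m$ outcomes $\zeta$, so the failure bound follows.

*Energy.* Consider two positive contractions on a finite set whose difference has rank at most $j$. Suppose that their off-diagonal entries, and all entries of their difference, are at most $\beta\le1$ in modulus. Then their covariance matrices differ by at most $C\beta\sqrt j$ as operators on $\ell^2$. They differ by at most $3j$ as operators from $\ell^\infty$ to $\ell^1$, because the covariance of $N(u)$ and $N(v)$ is $\operatorname{tr}(uvK)-\operatorname{tr}(uKvK)$. By Riesz–Thorin interpolation, the two variances of $N(v)$ differ by at most $Cj\beta^{1/3}\|v\|_{2^*}^2$.

Apply this on the remaining sites of $Q$, first to $K,\hat K$ with $j=2n$ and $\beta=m^{-2000}$, and then to $\hat K,K'$ with $j=m$ and $\beta=2m^{-60}$. The total difference is at most $Cm^{-19}\|v\|_{2^*}^2$.

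Given $v$, let $t$ be the minimizer in (2.1), and extend $v$ by $t$ on the newly revealed sites. Apply the last estimate to $(v-t)\mathbf 1_Q$. Edges leaving $Q$ change negligibly, so we obtain (3.1).

Finally, a failed box that meets $S$ has all its unrevealed sites in $S$, since they are frozen and lie in $Q$. The extension is constant on $S$ after either success or failure. It therefore preserves admissibility. ∎

## 6. Passing to All Scales

We first show how to improve $\theta$. In this lemma we track only (G1) and (G3). Conditions (G2) and (G4) will be checked afterwards for all rounds together.

**Lemma 6.1.** *Starting from a good state with $\theta\le\vartheta^{100}$, there are $6^D$ rounds of the operations of Proposition 4.1 after which (G3) holds with $\theta/2$. The new length in (G1), and the diameters of all boxes used, are at most $r\theta^{-C}$.*

*Proof.* Tile $\mathbb V$ by cubic cells of side $\Delta:=\lceil r\theta^{-2\cdot6^D-30}\rceil$. Associate to each cell the concentric box of side $5\Delta$. Color the cells with $6^D$ colors so that boxes of one color are disjoint, and use one round per color. By Lemma 3.3(b), each round multiplies the length in (G1) by at most $\theta^{-2}$. The distance hypothesis of Proposition 4.1 therefore persists.

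Using the kernel at the start, define for distinct active $x,y$ with $|x-y|\le\Delta$,
$$h_{xy}:=\frac{\gamma_{xy}^2}{\theta}+\frac{g_{xy}^4}{\kappa^4\theta^3},$$
and put $h_{xy}:=0$ otherwise. This matrix is symmetric, with row sums at most 2. Let $\alpha:=3^{-D}/200$.

When a cell's turn comes, let $\chi_y$ be independent Bernoulli$(\alpha/4)$ variables on its active sites, and let $\chi:=0$ elsewhere. Let $Z$ consist of the active sites of the cell with $\chi_y=0$, together with all active $y$ such that $(h\chi)_y>\alpha$. Put $\chi':=\chi$ on the cell and $\chi':=1$ off it. For active $z$,
$$\gamma(z,U\setminus Z)\ge\gamma(z,U\setminus\mathcal A)+\sum_{y\in\mathcal A}\gamma_{zy}\,\chi'_y\big(1-(h\chi)_y/\alpha\big).$$
The right side has mean at least $\alpha/40$. Changing $\chi_y$ changes it by at most $C(\gamma_{zy}+(h\gamma_{z\cdot})_y)$. The squares of these bounds sum to at most $C\theta$, since $\|h\|\le2$. By the bounded differences inequality (McDiarmid (1989)), the right side is below $s:=\alpha/80$ with probability at most $e^{-c/\theta}$. Hence some choice of $\chi$ makes it at least $s$ for all active $z$ in the box. Use this choice in Proposition 4.1.

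By (4.2), Lemma 3.3(a) and Minkowski's inequality, the $6^D$ rounds change the off-diagonal active part of each active row of $K$ by at most $\theta^{1/4}/10$ in $\ell^4$, if $\kappa$ is small. In particular, (G3) holds throughout with $2\theta$.

At the end, each active $x$ has $h$-weight at most $\alpha$ on the active sites of any one cell. This includes cells whose operation failed, since these have no active sites. Only $3^D$ cells are within distance $\Delta$ of $x$. The terms with $|x-y|>\Delta$ are $O(\theta^2)$ by (G1) and Lemma 2.4. So the untruncated weights over the remaining active sites sum to at most $1/100$. Since $100^{-1/4}+1/10<2^{-1/4}$, both parts of (G3) hold with $\theta/2$. ∎

The exploration proceeds in **epochs** $k=0,1,\dots$. Define
$$\vartheta_0:=\epsilon^{1/500},\qquad\vartheta_{k+1}:=\exp\big(-\log^3(1/\vartheta_k)\big).$$
Let $\lambda_k,R_k,\Lambda_k,m_k$ be the corresponding parameters, so that $m_k=1/\vartheta_{k+1}$. Epoch $k$ begins in a good state with
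$$\theta=\vartheta_k^{100},\qquad r\le e^{\lambda_k^3},\qquad |K_{xy}|\le\tfrac23\sqrt{\vartheta_k}\quad(x\text{ active},\ y\text{ inactive}).\tag{6.1}$$
For $k=0$, this follows from (1.1) and Lemma 2.4. After each group of rounds, we enlarge $r$ so that it bounds the diameters of all boxes used so far. An epoch has three parts. We write $m=m_k$.

*Thinning.* Apply Lemma 6.1 repeatedly until $\theta\le m^{-10^4}$.

*Separating.* Use $6^D$ more rounds, with cells and boxes as in Lemma 6.1. In each cell, remove the active sites $x$ that have an inactive $y$ with $\gamma_{xy}\ge1/(4m)$. Proposition 4.1 applies with $s=1/(4m)$. For small $\kappa$, (4.2) keeps $\theta\le m^{-9000}$. By (4.1), afterwards $|K_{xy}|\le0.6\,m^{-1/2}$ for active $x$ and inactive $y$.

*Clearing.* Put $\Delta:=rm^{500}$. Call an inactive site **eligible** if at most $m$ inactive sites lie within distance $10m\Delta$ of it. Take the balls of radius $\Delta$ about the eligible sites. Whenever two intersect, replace them by a ball containing both, whose radius is at most the sum of their radii and whose center lies between theirs. Continue until the balls are disjoint.

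No ball ever absorbs more than $m$ of the original centers. Indeed, the first to do so would have radius at most $2m\Delta$, contradicting eligibility. Now perform one round of Proposition 5.1, in those balls that contain a frozen site and no ineligible inactive site. This has the following consequence:

$(*)$ *Every frozen site with at most $m$ inactive sites within distance $R_k$ lies in one of the clearing boxes.*

We check that the state stays good and that (6.1) is restored. An epoch has $O(\lambda_k^3)$ rounds. By Lemma 3.3(d), the total decrease of $\sigma$ over all epochs is at most $\sum_kC\lambda_k^3\vartheta_k^{1/7}\le\kappa$. This gives (G2). Each round raises the moduli of active–inactive entries by at most $2\theta^{1/5}$, and newly frozen sites bring entries of at most $2\theta^{1/4}$. This gives (G4), and the separating part restores the last condition in (6.1).

After clearing, $\sum_{y\in\mathcal A}\gamma_{xy}^2\le8\theta+9m^{-120}\le\vartheta_{k+1}^{100}$ for active $x$. The second part of (G3) is preserved when sites are deleted or $\theta$ increases. Finally, Lemmas 3.3(b) and 6.1 bound all lengths by $\exp(\lambda_k^3+C\lambda_k^6)\le e^{\lambda_k^7}$. This is at most both $R_k$ and $e^{\lambda_{k+1}^3}$.

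It remains to show that frozen sites disappear. Label each operation by its round and the first site of its box, and perform the operations of a round in the order of their labels. By Lemma 3.3(c), the failed labels are stochastically dominated by independent variables, with probability $e^{-\Lambda_k}$ in epoch $k$.

Call a site $x$ **$k$-bad** if one of the following holds within distance $5R_k$ of $x$:

- there is a failed label of epoch $k$;
- $k\ge1$ and there are $\lceil\sqrt{m_k}\rceil$ sites that are $(k-1)$-bad, at mutual distances greater than $20R_{k-1}$.

This is an increasing event that depends only on labels within distance $6R_k$. Let $q_k$ be the supremum of its probability under the independent field. Then
$$q_k\le R_k^Ce^{-\Lambda_k}+(R_k^Cq_{k-1})^{\sqrt{m_k}},$$
where the second term is absent for $k=0$. Since $\log R_k=\lambda_{k-1}^{24}\ll\Lambda_{k-1}$ and $\sqrt{m_k}\gg\Lambda_k$, induction gives $q_k\le e^{-\Lambda_k/2}$.

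For finite $Y$, let $\mathcal B_k(Y)$ be the event that a failed label of epoch $k$, or a $(k-1)$-bad site, lies within distance $10R_k$ of $Y$. The preceding bounds give
$$\mathbf P\,\mathcal B_k(Y)\le|Y|\,R_k^{-10D^2}.\tag{6.2}$$

Let $\ell$ be the least distance in the sparse set $X$, with $\ell:=\infty$ for a singleton. Let $\mathcal G$ be the event that $\mathcal B_k(X)$ occurs in no epoch with $8R_k\ge\ell$. In such epochs $|X|\le R_k^{2D^2}$. Hence $\mathbf P(\mathcal G)\ge1-\kappa$.

**Lemma 6.2.** *On $\mathcal G$, every site that is frozen at the end of epoch $k$ and is farther than $10R_k$ from $\mathbb V\setminus\Omega$ is $k$-bad.*

*Proof.* We use induction on $k$. Suppose that $x$ is such a site and is not $k$-bad. No operation near $x$ failed in epoch $k$. So all sites within $4R_k$ of $x$ that are frozen just before the clearing, including $x$, were frozen in earlier epochs. For $k=0$ this is already impossible. For $k\ge1$ these sites are $(k-1)$-bad. They are therefore covered by $\lceil\sqrt{m_k}\rceil$ balls of radius $20R_{k-1}$. Since $\log R_{k-1}=\lambda_{k-1}^8$ and $\log m_k=\lambda_{k-1}^9$, there are at most $m_k/2$ of them.

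At most one protected site lies within $4R_k$ of $x$. If $8R_k<\ell$, this follows from the spacing of $X$. Otherwise it follows from $\mathcal G$, since $x$ is $(k-1)$-bad. By $(*)$, the site $x$ lies in a clearing box. That operation did not fail, so $x$ was revealed, a contradiction. ∎

*Proof of Theorem 3.1.* The upper bounds hold because linear predictors are predictors, and $\mathcal C_P\le C_\epsilon\mathcal E$.

For the lower bound in (i), fix a finite $F\supset X$. Take $n$ large, choose $\Omega$ to contain the $20R_n$-neighborhood of $F$, and run epochs $0,\dots,n$. Let $\mathcal H$ be the event that $\mathcal G$ holds and no site of $F$ is $n$-bad. Let $X'$ be the set of sites that are still protected.

A site $x\in X$ loses its protection only by lying in a failed box or a clearing box. On $\mathcal G$, this requires some $\mathcal B_k(\{x\})$ to occur, by Lemma 6.2. So (6.2) gives, for large $n$,
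$$\mathbf P(\mathcal H,\ x\in X')\ge1-3\kappa.$$

On $\mathcal H$, the set $F$ contains no frozen site, so $X\setminus X'$ has been revealed. The conditional variance of $N_X$ given the exploration is then $\mathcal C_K(\mathbf 1_{X'})$. Let $e\ge0$ be the equilibrium measure of $X$, so that $e(X)=\operatorname{cap}X$ and $4(I+g)e=1$ on $X$. The function $\mathbf 1_{X'}$ is admissible. By (G2) and (2.5) with $\rho=e\mathbf 1_{X'}$,
$$\mathcal C_K(\mathbf 1_{X'})\ge(1-\kappa)\,e(X').$$

All entries of $g$ are positive, so for large $n$, (G3) leaves at most one active site $z$ in $F$. Reveal it. This lowers the expected conditional variance by $\gamma(z,X')^2/\nu_z\le5|X|^2\vartheta_{n+1}^2$, which tends to 0.

On $\mathcal H$, the configuration on $F\setminus X$ is now known. The error of any predictor based on that configuration is therefore at least the conditional variance given the exploration. Letting $n\to\infty$ yields
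$$\mathbf E\operatorname{Var}(N_X\mid\eta_{F\setminus X})\ge(1-\kappa)(1-3\kappa)\operatorname{cap}X.$$
Let $F\uparrow\mathbb V$, use martingale convergence, and replace $\kappa$ by $\kappa/4$. This proves (i).

For (ii), let $X$ be a grid of spacing $\ell:=\lceil L^{1/D}\rceil$ in the $(D-1)$-dimensional cube. It is sparse, and $|X|\ge c(L/\ell)^{D-1}$. The Green function of $\mathcal E$ is at most $C(1+|x-y|)^{2-D}$. Its sum over $y\in X$ is thus at most $C(1+L\ell^{1-D})\le CL\ell^{1-D}$. With (1.2), this gives $\operatorname{cap}X\ge cL^{D-2}$. Since further conditioning lowers the expected variance,
$$\mathbf E\operatorname{Var}(N(u)\mid\eta_{Y'})\ge\mathbf E\operatorname{Var}(N_X\mid\eta_{X^c})\ge cL^{D-2}\tag{6.3}$$
whenever $u\equiv1$ on $X$ and $Y'\cap X=\emptyset$. Take $u=\mathbf 1_Y$ and $Y'=Y^c$. ∎

## 7. Phase Transitions

In the localized phases of our examples, a standard path expansion suffices.

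**Lemma 7.1.** *Let $K^F$ be the kernel obtained from $P$ by revealing a finite set $F$. For distinct $x,y\notin F$,*
$$\mathbf E|K^F_{xy}|\le\sum_{x=z_0,z_1,\dots,z_k=y}\ \prod_{j=1}^k2|P_{z_{j-1}z_j}|,$$
*where the sum is over self-avoiding paths.*

*Proof.* The probability of an outcome times $K^F_{xy}$ is, up to sign, the determinant of $P_{FF}-\Pi$ bordered by row $x$ and column $y$. Expand this determinant according to the path from $x$ to $y$ in the permutation. Up to sign, the remaining factor is the probability of the outcome off the path. Its sum over all outcomes is $2^{k-1}$. ∎

For the other phases, we need two facts about the adjacency operator $H$ of a cubic lattice of dimension at least 2. We have $|e^{-itH}(0,x)|=\prod_j|J_{x_j}(2t)|$, where $J_n$ is the Bessel function. The bound $|J_n(z)|\le z^{-1/3}$ (Landau (2000)) and conjugation by exponential weights give
$$|e^{-itH}(0,x)|\le\min\big(t^{-2/3},\,e^{C\mu t-\mu|x|}\big)\qquad(t\ge1,\ 0\le\mu\le1).\tag{7.1}$$
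Also, for $t\ge1$ and $|q|\le\pi$,
$$\hat p_t(q):=\sum_x|e^{-itH}(0,x)|^2e^{iq\cdot x}=\prod_jJ_0\big(4t\sin(q_j/2)\big)\in\big[-\tfrac12,\,1-c|q|^2\big].\tag{7.2}$$

**Theorem 7.2.** *Let $D\ge3$. The process of Example 1.1 is number rigid for all small $\tau$. For all large $\tau$, cubes $Y$ of side $L$ satisfy*
$$\mathbf E\operatorname{Var}(N_Y\mid\eta_{Y^c})\asymp L^{D-2},$$
*with constants depending on $D$ and $\tau$.*

*Proof.* Since $H$ anticommutes with parity, $|(2P-I)_{xy}|=|e^{-2i\tau H}(x,y)|$. For small $\tau$, we have $\sum_{y\ne x}2|P_{xy}|e^{|x-y|}\le C\tau$. Lemma 7.1 then gives $\mathbf E|K^F_{xy}|\le Ce^{-|x-y|}$. Hence, for finite $F\supset Y$,
$$\mathbf E\operatorname{Var}(N_Y\mid\eta_{F\setminus Y})=\sum_{x\in Y,\,y\notin F}\mathbf E|K^{F\setminus Y}_{xy}|^2\longrightarrow0\qquad\text{as }F\uparrow\mathbb Z^D.$$

For large $\tau$, take $\mu$ of order $1/\tau$ in (7.1). The geometric mean of its two bounds gives (1.1) with $\epsilon=\tau^{-0.3}$ and $A=4$. The form $\mathcal C_P$ has symbol $(1-\hat p_{2\tau})/4$. So (7.2) gives (1.2) with $a$ independent of $\tau$, and Theorem 3.1 applies. ∎

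We now give the determinantal description of Example 1.2. A recorded fair bit can be produced by sharing one particle equally between the reset mode and a reference mode, and measuring the reference. A measured mode can be set aside and measured later. All measurements thus become measurements of distinct modes of a single Slater state.

Index these modes by the half-space with $D=d+1$, as follows.

- For $n\le-1$, level $2n$ holds the references for the reset at time $n\tau$. These are the **inputs**.
- For $n\le0$, level $2n-1$ holds the layer due for measurement at time $n\tau$. Level 0 holds the other layer at time 0. These are the **outputs**.

The record is $\eta$ on the levels below $-1$. The system at time 0, just before its measurement, occupies levels $-1$ and $0$. The kernel of the Slater state is
$$P=\frac12\begin{pmatrix}I&\mathsf S^*\\\mathsf S&I\end{pmatrix},$$
where $\mathsf S$ is the one-particle evolution from inputs to outputs.

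A particle inserted at time $n\tau$ reaches the output measured $k$ steps later with amplitude $s_ke^{-ik\tau H}$, where
$$|s_1|=|\sin\tau|,\qquad|s_k|=\cos^2\tau\,|\sin\tau|^{k-2}\quad(k\ge2).$$
With $k=-n$, it reaches level 0 with amplitude $t_ke^{-ik\tau H}$, where $|t_k|=|\cos\tau|\,|\sin\tau|^{k-1}$. If $|\sin\tau|<1$, then $\mathsf S$ is an isometry whose rows have norm 1. It is therefore unitary, and $P$ is a projection.

The kernel $K^\omega$ is the martingale limit of the conditional kernels on the top two levels, as finite parts of the record are revealed. Equivalently, it is the long-time limit of the monitored state started from the maximally mixed state. Its law is invariant under $\mathbb Z^d$.

Let $Y_L$ consist of both layers over a cube of side $L\ge2$, and let $\kappa_i$ be the eigenvalues of $K^\omega$ restricted to $Y_L$. The charge variance, von Neumann entropy and second Rényi entropy of $Y_L$ are
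$$V(L):=\sum_i\kappa_i(1-\kappa_i),$$
$$S_1(L):=-\sum_i\big[\kappa_i\log\kappa_i+(1-\kappa_i)\log(1-\kappa_i)\big],$$
$$S_2(L):=-\sum_i\log\big(\kappa_i^2+(1-\kappa_i)^2\big).$$
Termwise comparison gives $2V\le S_2\le3V$ and $S_2\le S_1$.

**Theorem 7.3.** *Let $d\ge2$. There are $0<\tau_0<\tau_1$ with the following properties. In both cases below, $K^\omega$ is almost surely a projection, so that the state is pure. Constants may depend on $d$ and $\tau$.*

(i) *If $0<\tau<\tau_0$, then $\mathbf ES_1(L)\le CL^{d-1}$.*

(ii) *If $\tau>\tau_1$ and $|\sin2\tau|\ge1/2$, then*
$$\mathbf EV(L)\asymp\mathbf ES_2(L)\asymp L^{d-1}\log L.$$
*In particular, $\mathbf ES_1(L)\ge cL^{d-1}\log L$.*

*Proof.* For an integer $\ell\ge1$, put $u_\ell(x):=\min(1,(2-|x|/\ell)_+)$ on both layers. Extend $u_\ell$ to a tent function of the same scale on the half-space. The added terms of $N(u_\ell)$ are part of the record. Since $\mathcal C_P\le C\mathcal E$,
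$$\mathbf E\operatorname{Var}(N(u_\ell)\mid\text{record})\le C\ell^{d-1}.\tag{7.3}$$
This conditional variance is at least $\sum_xu_\ell(x)^2(K^\omega-(K^\omega)^2)_{xx}$. Dividing by $\ell^d$ and using stationarity shows that $K^\omega$ is almost surely a projection.

(i) For small $\tau$, pair each input with the output at the same position in the same layer at its next measurement. For the last inputs, use level 0. Apart from the entry joining $x$ to its partner, which has $2|P_{xy}|\le1$, we have $\sum_{y\ne x}2|P_{xy}|e^{|x-y|}\le C\tau$. A self-avoiding path cannot use two partner edges in succession. So Lemma 7.1 gives $\mathbf E|K^\omega_{xy}|\le Ce^{-|x-y|}$.

The numbers $\sqrt{\kappa_i(1-\kappa_i)}$ are the singular values of $\mathbf 1_{Y_L}K^\omega\mathbf 1_{Y_L^c}$. The trace norm is at most the sum of the moduli of the entries. Therefore
$$\mathbf ES_1(L)\le C\sum_{x\in Y_L,\,y\notin Y_L}\mathbf E|K^\omega_{xy}|\le CL^{d-1}.$$

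(ii) Here $|\sin\tau|$ and $|\cos\tau|$ are both at least $1/4$. The amplitudes $s_k$ and $t_k$ therefore decay exponentially, uniformly in $\tau$. As before, (7.1) gives (1.1) with $\epsilon=\tau^{-0.3}$ and $A=4$.

To check (1.2), take Fourier transforms in the $d$ space directions. Two levels $i,j$ joined in $k$ steps contribute to $\mathcal C_P(v)$ a multiple of
$$\int\Big[\frac{1+\hat p_{k\tau}}2|\hat v_i-\hat v_j|^2+\frac{1-\hat p_{k\tau}}2|\hat v_i+\hat v_j|^2\Big]dq.$$
By (7.2), this is at least
$$c\int\Big[|\hat v_i-\hat v_j|^2+|q|^2\big(|\hat v_i|^2+|\hat v_j|^2\big)\Big]dq.$$
For $k\le2$, the multiple is bounded below uniformly in $\tau$. Any two consecutive levels are connected by at most three such links. Thus (1.2) holds with $a$ independent of $\tau$, and Theorem 3.1 applies.

Now use (6.3), with $X$ contained in the part of level 0 where $u_\ell=1$. It shows that the left side of (7.3) is also at least $c\ell^{d-1}$.

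For $y\in\mathbb Z^d\setminus\{0\}$, let $\Gamma(y)$ be the expected sum of the four squared moduli of the entries of $K^\omega$ between positions $0$ and $y$. We have
$$\sum_x(u_\ell(x)-u_\ell(x+y))^2\asymp\ell^d\min(1,|y|^2/\ell^2).$$
The two bounds on the variance therefore say that
$$\sum_y\Gamma(y)\min(1,|y|^2/\ell^2)\asymp1/\ell.$$
Multiply by $\ell$ and sum over the powers of 2 up to $L$. This gives $\sum_y\Gamma(y)\min(|y|,L)\asymp\log L$. Finally, the number of positions in the cube that leave it under translation by $y$ has order $L^{d-1}\min(|y|,L)$. Hence $\mathbf EV(L)\asymp L^{d-1}\log L$. ∎

## 8. Open Questions

**Question 8.1.** Does Theorem 7.3 hold when measured sites are not reset? Our proof needs the record to be determinantal, so that it can be revealed in any order. This structure is lost without the reset.

**Question 8.2.** Is there a single critical value of $\tau$ in Theorem 7.2? In Theorem 7.3(ii), does $\mathbf ES_1(L)/(L^{d-1}\log L)$ converge?

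**Question 8.3.** The scalar symbols $f=\mathbf 1_B$ of Lyons and Steif have slowly decaying kernels and so do not satisfy (1.1). For which sets $B$ is $\mathbf E\operatorname{Var}(N_Y\mid\eta_{Y^c})$ comparable to $\operatorname{cap}Y$ for all cubes $Y$?

## References

Bufetov, A. I. (2012). On multiplicative functionals of determinantal processes. *Russian Math. Surveys* **67**, 181–182.

Bufetov, A. I., Dabrowski, Y., and Qiu, Y. (2018). Linear rigidity of stationary stochastic processes. *Ergodic Theory Dynam. Systems* **38**, 2493–2507.

Chahine, K. and Buchhold, M. (2024). Entanglement phases, localization and multifractality of monitored free fermions in two dimensions. arXiv:2309.12391.

Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* **34**, 251–270.

Fava, M., Piroli, L., Bernard, D., and Nahum, A. (2024). Monitored fermions with conserved U(1) charge. arXiv:2407.08045.

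Fröhlich, J. and Spencer, T. (1983). Absence of diffusion in the Anderson tight binding model for large disorder or low energy. *Comm. Math. Phys.* **88**, 151–184.

Ghosh, S. (2015). Determinantal processes and completeness of random exponentials: the critical case. *Probab. Theory Related Fields* **163**, 643–665.

Ghosh, S. and Peres, Y. (2017). Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues. *Duke Math. J.* **166**, 1789–1858.

Kyng, R. and Sachdeva, S. (2016). Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. *Proc. 57th FOCS*, 573–582.

Landau, L. J. (2000). Bessel functions: monotonicity and bounds. *J. London Math. Soc.* **61**, 197–215.

Li, Y., Chen, X., and Fisher, M. P. A. (2018). Quantum Zeno effect and the many-body entanglement transition. *Phys. Rev. B* **98**, 205136.

Lyons, R. (2003). Determinantal probability measures. *Publ. Math. IHÉS* **98**, 167–212.

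Lyons, R. and Steif, J. E. (2003). Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination. *Duke Math. J.* **120**, 515–575.

McDiarmid, C. (1989). On the method of bounded differences. *Surveys in Combinatorics*, 148–188.

Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* **19**, 385–403.

OpenAI (2026). Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three. Preprint, github.com/openai/math.

Poboiko, I., Gornyi, I. V., and Mirlin, A. D. (2024). Measurement-induced phase transition for free fermions above one dimension. *Phys. Rev. Lett.* **132**, 110403.

Poboiko, I., Pöpperl, P., Gornyi, I. V., and Mirlin, A. D. (2023). Theory of free fermions under random projective measurements. *Phys. Rev. X* **13**, 041046.

*Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model.* Preprint, arXiv:2612.44282.

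Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *Proc. 23rd SODA*, 373–387.

Skinner, B., Ruhman, J., and Nahum, A. (2019). Measurement-induced phase transitions in the dynamics of entanglement. *Phys. Rev. X* **9**, 031009.

Starchl, E., Fischer, M. H., and Sieberer, L. M. (2025). Generalized Zeno effect and entanglement dynamics induced by fermion counting. *PRX Quantum* **6**, 030302.

Tropp, J. A. (2011). Freedman's inequality for matrix martingales. *Electron. Commun. Probab.* **16**, 262–270.

Varopoulos, N. Th. (1985). Hardy–Littlewood theory for semigroups. *J. Funct. Anal.* **63**, 240–260.
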